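# Entanglement of border rank three: a complete atlas for any number of parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holweck, Luque and Thibon described the third secant variety of the four qubit system, which contains the nullcone, by 47 varieties and a graph of inclusions. We classify the SLOCC orbits in the third secant variety, and determine the closure of every orbit, for any number of parties and any local dimensions. The orbits are described by partitions of the parties and by explicit moduli. As an application, we show that for $n\ge6$ qubits the nilpotent states of the third secant variety form $2n+1$ irreducible components, all of dimension $3n$.

## I. Introduction

A classification of multipartite entanglement under stochastic local operations and classical communication (SLOCC) has two parts. One must list the orbits, and one must decide which states can be approximated by the states of a given orbit. For large systems this is feasible only on special subvarieties, and the secant varieties of the set of separable states are natural candidates. The second secant variety contains only GHZ and W states. The third is the first one on which moduli appear.

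Buczyński and Landsberg [BL] found four kinds of normal forms on the third secant variety, and counted its 39 orbits for three parties. For four qubits, Holweck, Luque and Thibon [HLT] built an atlas of this variety and of the nullcone inside it. They later went beyond the third secant variety [HLT2], and all four qubit orbits are now classified [CD, DGMO].

For more parties, set-theoretic equations are due to Qi [Q]. Ballico, Bernardi and Santarsiero [BBS] determined which tensors of rank three have a unique decomposition. Multiqubit states have also been sorted into coarse families by secant varieties and multiranks [GMO], and by osculating varieties [PH]. To our knowledge, neither the orbits of border rank three nor their closures were known for an arbitrary number of parties. We determine both.

We write states by means of three-dimensional commutative algebras. The use of finite algebras for tensors of minimal border rank is well established [BlL, JJ]. Our Lemma 3 is an explicit rank three form of the idea of lifting a degeneration to concise tensors, which we credit to Jagiełła and Jelisiejew [JJ2]. The uniqueness statement in Theorem 1 extends that of [BBS] to non-reduced schemes.

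Section II introduces the tools. Section III classifies the orbits (Theorem 1). Section IV computes all orbit closures (Theorems 2 and 3), describes the nilpotent states, and returns to four qubits, where some edges of the graphs in [HLT] have to be removed.

### Notations

Let $\mathcal H=V_1\otimes\dots\otimes V_n$ over $\mathbb C$, with $n\ge3$ and $\dim V_i\ge2$, and let $G=\prod GL(V_i)$. A *state* is a nonzero vector. We write $X$ for the Segre variety and $\sigma_r$ for its secant varieties, and we identify projective varieties with their cones. Dimensions of subvarieties of $\mathbb P(\mathcal H)$ are projective.

A *restriction* of $\Psi$ is its image under a product of linear maps. A closed $G$-stable set contains the restrictions of its points.

For $S\subset[n]$, let $X_S$ be the Segre variety of the factors in $S$, and let $\Pi_S\subset\bigotimes_{i\in S}V_i$ be the image of the flattening of $\Psi$. The *local ranks* are the numbers $\dim\Pi_{\{i\}}$. A state is *full* if they are all at least 2. A factor of local rank one splits off from the whole orbit closure, so it suffices to study the orbits of full states.

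Put $|0\rangle_S=|0\rangle^{\otimes S}$, and similarly for $|1\rangle$ and $|+\rangle=|0\rangle+|1\rangle$. We write $\mathrm{GHZ}_J$ and $W_J$ for the usual states on $J$, completed by $|0\rangle$ on other factors when needed. The orbits in $\sigma_2$ are those of the $W_J$, which we call *tangent states*, and those of the $\mathrm{GHZ}_J$ with $|J|\ge3$ [BL, Proposition 1.1]. The orbit closure of $W_J$ consists of the orbits of the $W_{J'}$ with $J'\subset J$. That of $\mathrm{GHZ}_J$ contains the $\mathrm{GHZ}_{J'}$ in addition.

## II. Toolbox: cubic algebras and algebraic geometry

### A. Cubic algebras

Let $A=\mathbb C[x]/(f)$, where $f=(x-x_1)(x-x_2)(x-x_3)$. We say that $A$ has type I if the roots are distinct, type II if $x_1=x_2\ne x_3$, and type III if they all coincide. Put
$$f_k=f/(x-x_k),\qquad B_k=\langle1,f_k\rangle .$$
The element $f_k$ spans an ideal, so $B_k$ is a subalgebra. Let $\omega_x:A\to\mathbb C$ take the coefficient of $x^2$. The pairing $\omega_x(ab)$ is nondegenerate, so every plane of $A$ is $\gamma^\perp$ for some $\gamma\neq0$.

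Given $\omega\in A^*$ and $\varphi_i\in V_i\otimes A$, multiplication in $A$ defines a tensor
$$\Psi=\omega(\varphi_1\otimes\dots\otimes\varphi_n).\tag{1}$$
Let $L_i\subset A$ be spanned by the coefficients of $\varphi_i$, and let $L_S$ be the span of $\prod_{i\in S}L_i$. We call (1) a *presentation* if $\omega(ab)$ is nondegenerate and each $L_i$ contains a unit. Presentations are *isomorphic* if they differ by an isomorphism of algebras and by moving units among $\omega$ and the $\varphi_i$. A presentation defines a morphism $\operatorname{Spec}A\to X$.

Every nonzero $\gamma\in A$ is a unit times a divisor of $f$. Hence there are three kinds of planes, where $\beta$ denotes a unit:
$$\beta^\perp=\beta^{-1}\langle1,x\rangle,\qquad ((x-x_k)\beta)^\perp=\beta^{-1}B_k,\qquad f_k^\perp=(x-x_k)A .$$
The last kind contains no unit. We give the factor $i$ of a presentation the *label*

- $*$ if $L_i=A$;
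- $g$ if $L_i$ is a plane of the first kind;
- $x_k$ if $L_i$ is a plane of the second kind;
- $0$ if $L_i$ is a line.

Labels are ordered by $*>g>x_k>0$. The type and the labels form the *pattern*. Let $R$, $N$ and $S_k$ be the sets of factors labelled $*$, $g$ and $x_k$. The nonempty $S_k$ are called *classes*. Throughout, $d=|N|-1$.

**Lemma 1.**

(a) *In a presentation without the label $0$, we have $L_S=A$ whenever $|S|\ge2$ and $S$ is not contained in a class. If a class misses at most one factor, then $\Psi\in\sigma_2$.*

(b) *Suppose that $L_i\subset(x-x_k)A$ in (1). Then $\Psi$ is zero, tangent, or equivalent to some $\mathrm{GHZ}_J$. In the last case $f_k$ has distinct roots, and the following hold for $a\ne i$. The space $L_a$ does not vanish at a root of $f_k$. If $L_a$ lies in a plane $\gamma^\perp$ with $\gamma(x_k)=0$, then $a\notin J$.*

*Proof.* (a) We may assume $1\in L_i$ for all $i$. If $L_S$ is a plane, then all $L_i$ with $i\in S$ equal this plane, and it is a subalgebra. So $S$ lies in a class. If the class $S_k$ misses at most one factor, then $\Psi$ is computed in the two-dimensional algebra $B_k$, and lies in $\sigma_2$.

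(b) Move the factor $x-x_k$ from $\varphi_i$ to $\omega$. Then $\Psi$ is computed in $\mathbb C[x]/(f_k)$. If $f_k$ is a square, $\Psi$ is zero or tangent. Otherwise it is a sum of two product vectors, one for each root, and both are needed for a GHZ state. If $\gamma(x_k)=0$, then $f_k\in\gamma^\perp$, so $\gamma^\perp$ maps to a line of $\mathbb C[x]/(f_k)$. ∎

Up to $G$, a presentation without the label $0$ takes the form
$$\omega_x\Big(\beta^{-1}\bigotimes_{R}\big(|0\rangle+x|1\rangle+x^2|2\rangle\big)\bigotimes_{N}\big(|0\rangle+x|1\rangle\big)\bigotimes_{\text{classes }S_k}\big(|0\rangle+f_k|1\rangle\big)^{\otimes S_k}\Big)\tag{2}$$
for a unit $\beta$, which we call the *modulus* and consider up to scalars.

Two embeddings of $\operatorname{Spec}A$ in $\mathbb P^1$ differ by a projectivity. So if $x'$ is another generator of $A$, then $\langle1,x\rangle=e^{-1}\langle1,x'\rangle$ for a unit $e\in\langle1,x'\rangle$. The form $\omega_x$ is then proportional to $\omega_{x'}(e\,\cdot)$. When $R=\emptyset$, the modulus with respect to $x'$ is therefore
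$$\beta'=e^d\beta.\tag{3}$$

Let $v_1,v_2,v_3$ span $\mathbb C^2$ and have sum zero. Let $D$ be the Dicke state, the sum of all qubit basis vectors with exactly two ones. In Table I we have $R=\emptyset$ and $N=[n]\setminus S$.

| Pattern | Normal form | Invariant |
|---|---|---|
| I, no class | $F(a)=\sum_ka_kv_k^{\otimes n}$, all $a_k\ne0$ | $(a_1:a_2:a_3)$ up to order |
| I, one class $S=S_3$ | $F_S(\theta)=(\theta\lvert0\rangle_N-\lvert+\rangle_N)\lvert0\rangle_S+\lvert1\dots1\rangle$, $\theta\ne0$ | $\{\theta,\theta^{-1}\}$ |
| II, no class | $E(\theta)=W_{[n]}+\theta\lvert0\dots0\rangle+\lvert1\dots1\rangle$ | $\theta^{n-1}$ |
| II, one class $S=S_3$ | $E_S(\theta)=(W_N+\theta\lvert0\rangle_N)\lvert0\rangle_S+\lvert1\dots1\rangle$ | $\theta\in\{0,1\}$ |
| III, no class | $D+\theta\lvert0\dots0\rangle$ | $\theta\in\{0,1\}$ |

*Table I. The patterns with more than one presentation.*

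**Lemma 2.** *Consider a pattern without the label $0$, in which every class misses at least two factors. Up to $G$ and isomorphism it has exactly one presentation, unless it occurs in Table I. In that case the table classifies its presentations.*

*Proof.* If $R\ne\emptyset$, a factor in $R$ absorbs $\beta$. Assume $R=\emptyset$. The units preserving $\langle1,x\rangle$ are the scalars, and those preserving $B_k$ are the units of $B_k$. Thus two classes absorb $\beta$. If $S_k$ is the only class, exactly the residue of $\beta$ modulo $f_k$ remains. It remains to account for changes of generator when there is at most one class. In these cases $d\ge1$.

*Type I.* We have $\omega_x(b)=\sum b(x_k)/f'(x_k)$, and the vectors $(|0\rangle+x_k|1\rangle)/f'(x_k)$ have sum zero. So for every generator the moduli are
$$F(a):\ \ \beta=\sum_k a_k^{-1}f'(x_k)^{d-1}f_k,\qquad \beta(x_k)=a_k^{-1}f'(x_k)^d,\tag{4}$$
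$$F_S(\theta):\ \ (\beta(x_1):\beta(x_2))=\big((x_1-x_3)^d:\theta(x_2-x_3)^d\big).\tag{5}$$
The automorphisms of $A$ only permute the roots. This gives the first two rows.

*Type II.* Write $A=\mathbb C[\epsilon]/(\epsilon^2)\times\mathbb C$. The states $E(\theta)$ and $E_S(\theta)$ are presented by $\omega(a+b\epsilon,c)=\theta a+b+c$, with the plane $\langle(1,0),(\epsilon,1)\rangle$ on the factors in $N$.

The generators of $A$ are $x=x_1+\delta y$, where $y=(\epsilon/u,1)$ and $\delta u\ne0$. The above plane equals $e\langle1,y\rangle$ with $e=(1+\epsilon/u,1/u)$, and $\omega_y(a+b\epsilon,c)=c-a-ub$. Solving $\omega(e^{d+1}\beta\,\cdot)\propto\omega_y$ gives
$$\beta=1-(d+\theta u)y+h(u)y^2,\qquad h(u)=d-1+\theta u-u^d.\tag{6}$$
The values of $\beta$ at the double and the simple root are $1$ and $-u^d$. Up to scalars every unit has the form (6).

With no class, the invariant is therefore $\theta^d$. A class at the simple root leaves only the distinction between $\theta=0$ and $\theta\ne0$. A class at the double root leaves nothing.

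*Type III.* Take $x^3=0$. By (3) we can remove the linear term of $\beta$, which settles the case of one class. Otherwise we rescale $x$ to get $\beta^{-1}=1+\theta x^2$ with $\theta\in\{0,1\}$. The moduli equivalent to $1$ are
$$\beta=(1+\kappa x)^d,\tag{7}$$
so the two values of $\theta$ are inequivalent. ∎

### B. Geometry

A state has *type IV with centre $j$* if it is equivalent to
$$v\otimes|0\dots0\rangle+\sum_{i\ne j}t_i\otimes|0\rangle_{[n]\setminus\{i,j\}},\qquad v\in V_j,\quad t_i\in V_j\otimes\langle|1\rangle,|2\rangle,\dots\rangle,\tag{8}$$
where the images $M_i\subset V_j$ of the $t_i$ lie in a plane $M$. These are the points of the varieties $Z_j(X)$ of [BL, HLT]. If the $M_i$ lie in a line, the state is tangent.

Let $P_j\subset G$ be the parabolic subgroup fixing the line of $|0\rangle$ in each factor $i\ne j$. It preserves the form (8). It can add to $v$ any element of $\sum M_i$, and it can replace $t_i$ by any tensor with the same image. We will use the fact that $G\cdot C$ is closed whenever $C$ is closed and $P_j$-stable.

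Put $O=\mathbb C[[t]]$ and $K=\mathbb C((t))$. Each point in the closure of the image of a morphism is the limit at $t=0$ of the image of a $K$-point. Limits of states with a given pattern are therefore limits of presentations over $A_K=A\otimes K$. An *order* is an $O$-subalgebra of $A_K$ which is free of rank three. Let $\mathcal L_i$ be the $O$-span of the coefficients of $\varphi_i$.

**Lemma 3.** *Consider a presentation over $K$ of a tensor with coefficients in $O$. Assume that it has no label $0$ and that no class equals $[n]$. After moving units, there are an order $\mathcal A$ and an index $j$ such that*
$$\mathcal L_i\subset\mathcal A\quad(i\ne j),\qquad \omega(\mathcal L_j\mathcal A)\subset O.$$

*Proof.* By Lemma 1(a) we may number the factors so that $L_{[n-1]}=A_K$. For $i<n$, choose an element of $\mathcal L_i$ whose value at each root has the least valuation attained on $\mathcal L_i$. Divide $\varphi_i$ by it and multiply $\varphi_n$ by it. Now $\mathcal L_i$ contains $1$ and consists of integral elements.

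The lattice $\mathcal P=\mathcal L_1\cdots\mathcal L_{n-1}$ generates an order $\mathcal B$, and $\omega(\mathcal L_n\mathcal P)\subset O$. If $\mathcal P=\mathcal B$, take $\mathcal A=\mathcal B$ and $j=n$.

Otherwise, by Nakayama's lemma, the image of $\mathcal P$ in $\mathcal B/t\mathcal B$ is a proper subspace. It contains $1$ and generates the algebra, so it is a plane whose nonscalar elements are generators. Hence some $\mathcal L_j$ with $j<n$ contains an element $x$ with $\mathcal B=O[x]$. Then
$$\mathcal P=O+Ox+t^b\mathcal B\qquad\text{for some }b\ge1.$$
Let $\mathcal A=O+t^b\mathcal B$. This order equals $\{a: a\in\mathcal P,\ xa\in\mathcal P\}$, so it contains $\mathcal L_i$ for $i\ne j,n$.

Move a unit from $\omega$ to $\varphi_n$ so that $\omega=t^{-b}\omega_x$. This form pairs $\mathcal A$ and $\mathcal P$ perfectly, since its matrix in the bases $(1,t^bx,t^bx^2)$ and $(t^bx^2,x,1)$ is unitriangular over $O$. Therefore $\mathcal L_n\subset\mathcal A$ and $\omega(\mathcal L_j\mathcal A)\subset O$. ∎

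Saturate the $\mathcal L_i$ with $i\ne j$ in $\mathcal A$, saturate $\mathcal L_j$ in the dual lattice, and reduce modulo $t$. We call the resulting tensor the *primitive limit*. The original limit is a restriction of it. There are two cases.

**Curvilinear limits.** If $\mathcal A/t\mathcal A$ has one generator, then $\mathcal A=O[x]$. We may take $\omega=\omega_x$ and $\mathcal L_j\subset\mathcal A$. The roots lie in $O$, and may merge at $t=0$. The primitive limit has the form (1). Its space $L_i$ is the whole algebra for $i\in R$. For the other factors $L_i=\gamma_i^\perp$, with $\gamma_i\ne0$ and
$$\gamma_i=\beta_i\quad(i\in N),\qquad\gamma_i=(x-x_k)\beta_i\quad(i\in S_k).\tag{9}$$
Here the $\beta_i$ need not be units.

**Non-curvilinear limits.** Otherwise $\mathcal A/t\mathcal A=\mathbb C\oplus\mathfrak m$ with $\mathfrak m^2=0$. The primitive limit is $\pi(\bigotimes_{i\ne j}\varphi_i)$ for a linear map $\pi:\mathbb C\oplus\mathfrak m\to V_j$. If some $\varphi_i$ has all its coefficients in $\mathfrak m$, the limit is zero or tangent.

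If not, we can divide by units of $\mathcal A$ so that each saturated lattice with $i\ne j$ contains $1$. The limit is then of the form (8), with $v=\pi(1)$ and $M_i\subset\pi(\mathfrak m)$. For $i\in S_k\setminus\{j\}$ the lattice is $(B_k\otimes K)\cap\mathcal A$, so $M_i$ is constant on each class.

Finally, suppose that $j$ belongs to a class. Then $\ker\pi$ is spanned by the reduction of a zero divisor, so it lies in $\mathfrak m$. The limit is again zero or tangent.

## III. The orbits

**Theorem 1.** *Every full state $\Psi\in\sigma_3\setminus\sigma_2$ has type IV or has a presentation as in Lemma 2. If $n\ge5$, or if $n=4$ and some local rank is 3, exactly one of the following holds.*

1. *The state has a presentation in which every class misses at least three factors. Its presentation is then unique up to isomorphism. These orbits are classified by the pattern and, where it applies, the invariant of Table I.*

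2. *The state has type IV, and no $n-2$ of the $M_i$ equal the same line. These orbits are classified by the centre, the local ranks, and the projective equivalence class of the labelled points $M_i\in\mathbb P(M)$ with $\dim M_i=1$.*

3. *For a unique pair $\{a,b\}$, with complement $S$, the state is equivalent to exactly one of the nine states*
$$(|00\rangle+|11\rangle)|0\rangle_S+|pq\rangle|1\rangle_S,\qquad pq\in\{00,01,02,20,22\},$$
$$(|11\rangle+p|20\rangle+q|02\rangle)|0\rangle_S+|00\rangle W_S,\qquad p,q\in\{0,1\}.$$

The cases left out of the second assertion are three parties and four qubits, where the orbits are known [BL, CD, DGMO].

*Proof.* A general point of $\sigma_3$ has a presentation of type I without classes. The first assertion, which is essentially [BL, Theorem 1.2], follows from Section II.B and Lemma 1.

*Case 1.* We first find a set $S$ such that $L_{S^c}=A$ and $L_{S\setminus a}=A$ for all $a\in S$. If $R\neq\emptyset$, delete one factor of $R$ from $[n]$. Otherwise $n\ge5$. Count the elements of $N$ as classes of size one, and delete one factor from each of the two largest classes. Any other class has at most $n/3$ elements, so it misses at least four factors. In both cases $|S|\ge3$ and every class misses at least two elements of $S$. Lemma 1(a) gives the claim.

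Thus $\Pi_S\simeq A^*$, and the plane $\mathbb P(\Pi_S)$ is spanned by an embedded copy $Z$ of $\operatorname{Spec}A$. We show that, as schemes,
$$\mathbb P(\Pi_S)\cap X_S=Z.\tag{10}$$

The intersection contains no line. Indeed, along a line of $X_S$ only one factor $a$ varies. Normalize so that $1\in L_a$. The linear forms on $A$ given by such a line would be proportional on $L_{S\setminus a}=A$, which is absurd. Since $X_S$ is cut out by quadrics, the intersection has no collinear subscheme of length three.

If (10) fails, the intersection contains a scheme $Y\supset Z$ of length four. Let $L_i'\subset\mathcal O(Y)$ be the image of $V_i^*$, normalized to contain $1$. Both $L'_{S\setminus a}\subset L'_S$ have dimension three. So they equal the same hyperplane $\ker\eta$, which is stable under multiplication by $L_a'$.

This hyperplane contains no nonzero ideal, because a minimal ideal in it would define a collinear subscheme of length three. For $b\in L'_a$ we have $\eta(b\,\cdot)=c\eta$ for a scalar $c$. The ideal $(b-c)$ then lies in $\ker\eta$, so $b=c$. This contradicts $\dim L_a\ge2$ and proves (10).

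Since the flattening has rank three, any other presentation also embeds its scheme in (10). It therefore has the same algebra and the same map to $X_S$. The flattening then determines the map to $X_{S^c}$ and the form $\omega$, up to moving units. So the presentation is unique, and Lemma 2 classifies the orbits.

Such a state cannot have type IV. For a state (8) with $\dim\Pi_S=3$, the intersection contains a line if $j\in S$, and has a two-dimensional tangent space at $|0\rangle_S$ if $j\notin S$.

*Case 2.* Every contraction of (8) to three factors other than $j$ is zero or tangent. If $M_a+M_b=M$, the state restricts to $\mathrm{GHZ}_{\{j,a,b\}}$. So a second centre $j'$ would force the $n-2$ spaces $M_i$ with $i\ne j,j'$ to equal one line. Hence the centre is unique.

A general contraction of the factor $j$ is a W state on at least three factors, and it has a unique point of tangency. So the lines of the vectors $|0\rangle$ are determined by $\Psi$, and hence so are the $M_i$. The action of $P_j$ described above gives the classification.

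*Case 3.* In the remaining cases a class $S$ misses exactly two factors $a,b$, or $n-2$ of the $M_i$ equal one line.

A class at a simple root gives $\Psi=U\otimes|0\rangle_S+(u\otimes v)\otimes|1\rangle_S$, with $U$ of rank two. Its orbit is determined by whether $u$ and $v$ lie in the column and row spaces of $U$ and, if both do, by whether $\det(U+s\,u\otimes v)$ depends on $s$. This gives the first five states.

A class at a multiple root, or a state of type IV, gives $\Psi=U\otimes|0\rangle_S+|00\rangle W_S$. Here $U$ has rank one modulo $|0\rangle\otimes V_b+V_a\otimes|0\rangle$. For a presentation this holds because $\omega(ab)$ has rank one on the maximal ideal of a multiple root. For type IV it follows from $\dim M=2$. Rank zero would make $\Psi$ tangent. Write $U=|11\rangle+u\otimes|0\rangle+|0\rangle\otimes v$. Changes of basis absorb the terms $|01\rangle$, $|10\rangle$ and $|00\rangle$, which leaves the last four states.

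All nine states have presentations with class $S$, so they do not fall under case 1. By Lemma 1(a), the pairs with flattening rank two are $\{a,b\}$ and the pairs in $S$. Together with the local ranks, this determines $S$. The invariants just used, and the number of points of $\mathbb P(\Pi_S)\cap X_S$, separate the nine states.

In particular, every factor of these states belongs to a pair with flattening rank two. In (8) the pair $\{j,i\}$ has flattening rank $1+\dim\sum_{a\ne i,j}M_a$, which is three in case 2. So cases 2 and 3 are disjoint. ∎

**Remark 1.** The proof identifies the orbit of a given state. In case 1, compute (10) for sets $S$ missing one or two factors. The projections of $Z$ give the labels, and (4)–(7) give the invariant. Case 2 shows that $\sigma_3$ contains families of orbits with $n-4$ parameters, although the general qubit orbit depends on only two.

## IV. The adherence graph

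### A. Computing the adherence graph

Let $\tau$ be a pattern with no label $0$ and no class equal to $[n]$. Let $Y(\tau)$ be the closure of the set of states with a presentation of pattern $\tau$. It is irreducible. By Lemma 2, it is the orbit closure of each full state of border rank three whose pattern $\tau$ is outside Table I. It is also the orbit closure of $E_S(1)$, and of $D+|0\dots0\rangle$, for their patterns.

For $j\in R\cup N$, let $Z_j(\tau)$ be the set of $G$-translates of the tensors (8) such that

- $\dim M_i\le1$ for $i\notin R$;
- for each class, the $M_i$ of that class lie in a common line;
- $v\in M$ if $j\notin R$.

These conditions define a closed $P_j$-stable set, so $Z_j(\tau)$ is closed.

**Theorem 2.** *The states of $Y(\tau)$ are exactly the following:*

1. *the states with a presentation whose pattern is obtained from $\tau$ by merging roots and lowering labels;*
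2. *the states of $Z_j(\tau)$, for $j\in R\cup N$;*
3. *the states equivalent to $\mathrm{GHZ}_J$, where either $\tau$ has type I and $J$ is disjoint from one of $S_1,S_2,S_3$, or $\tau$ has type II and $|J\cap S_1|\le1$.*

*Proof.* Item 1 includes all tangent states: take type III, with the root as label on $J$ and the label $0$ elsewhere.

We first show that the list is exhaustive. By Section II.B, restrictions of non-curvilinear limits are tangent or fall under item 2. A restriction of a curvilinear limit falls under item 1 if all its spaces $L_i$ contain units.

Otherwise some $L_i$ lies in $(x-x_k)A$, and by Lemma 1(b) only a state $\mathrm{GHZ}_J$ needs attention. The set $J$ contains no factor other than $i$ from the classes whose roots tend to $x_k$. If $x_k$ is a double root of the limit, this gives item 3. If not, all three roots are simple. Should $i$ lie in $S_k$, the plane $\gamma_i^\perp$ contains $f_k$ and meets $(x-x_k)A$ in a line, so $i\notin J$. Thus $J\cap S_k=\emptyset$.

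Conversely, item 1 is obtained by specializing the roots and the $\beta_i$ in (9), and then restricting.

For item 2, use the order $\mathcal A=O+t(A\otimes O)$. Its reduction is $\mathbb C\oplus\mathfrak m$ with $\mathfrak m\simeq A/\mathbb C$. On the factors $i\neq j$ take $A$, a general plane containing $1$, or $B_k$, according to the label. On the factor $j$ take a general map $\mathcal A\to V_j\otimes O$ of rank three or two. Over $K$ this has pattern $\tau$. In the limit the classes give at most three distinct points of $\mathbb P(\mathfrak m)$, and all other data are general. Such limits have dense $G$-translates in $Z_j(\tau)$.

For item 3 in type I, let one of the three product terms tend to zero. In type II the state is a tangent vector plus a product vector. Choose $a\notin S_3$, taking the element of $J\cap S_1$ if there is one. Let the components of the tangent vector in all directions other than $a$ tend to zero, and restrict to $J$. ∎

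It remains to treat type IV and the other states of Table I. For the latter $n\ge4$, since three qubits have border rank at most two. For patterns with $R=\emptyset$ we write $Y_{\rm I}(S_1,S_2,S_3)$, $Y_{\rm II}(S_1,S_3)$ and $Y_{\rm III}(S)$, and we omit braces around singletons.

Two normal forms will be replaced by equivalent ones. For $n=4$, the state $F(1,1,1)$ is equivalent to $D$, because $\sum v_k^4=\frac12(\sum v_k^2)^2$ as binary forms. For $|N|=2$, the state $F_S(1)$ is equivalent to $E_S(0)$.

| $\Psi$ | Boundary |
|---|---|
| $F(a)$ | $Y_{\rm I}(i,j,k)$, $Y_{\rm II}(\{i,j\},\emptyset)$, $Y_{\rm III}(i)$; also $D$ if $\sum_k a_k^{-1/d}=0$ for some choice of roots |
| $E(\theta)$ | $E_{i}(0)$, $Y_{\rm II}(\{i,j\},\emptyset)$, $Y_{\rm III}(i)$; also $D$ if $(-\theta/d)^d=-1$ |
| $F_S(\theta)$ | $F_{S\cup i}(\theta)$, $Y_{\rm I}(i,j,S)$, $Y_{\rm II}(S\cup i,\emptyset)$, $Y_{\rm III}(S)$; also $Y_{\rm II}(i,S)$ if $\theta\ne1$, and $E_S(0)$ if $\theta=1$ |
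| $E_S(0)$ | $E_{S\cup i}(0)$, $Y_{\rm II}(\{i,j\},S)$, $Y_{\rm III}(S\cup i)$; also $Z_j(\tau)$ if $d\ge2$ |
| $D$ | $Y_{\rm III}(\{i,j\})$, $Z_j(\tau)$ |

*Table II. Here $\tau$ is the pattern of $\Psi$, and $i,j,k$ run over distinct elements of $N$. A state in the second column stands for its orbit closure.*

**Theorem 3.**

(a) *For $\Psi$ in Table II, the closure $\overline{G\Psi}$ is the union of the restrictions of $\Psi$ and the varieties in its row.*

(b) *Let $\Psi$ be a full state (8) with $\dim\sum M_i=2$, and let $Q=\{i:\dim M_i=1\}$. Then $\overline{G\Psi}$ consists of the translates of the tensors (8) with centre $j$ and data $v',M',M_i'$ satisfying two conditions. First, $v'\in M'$ if $v\in M$. Second, there are lines $\ell_i$ with $M_i'\subset\ell_i\subset M'$, for $i\in Q$, such that either*

- *$(\ell_i)$ is projectively equivalent to $(M_i)_{i\in Q}$; or*
- *$i\mapsto\ell_i$ is constant on one fibre of $i\mapsto M_i$ and constant on the complement of that fibre.*

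*Proof.* (b) We have $\overline{G\Psi}=G\cdot\overline{P_j\Psi}$. By the description of the action of $P_j$, it suffices to find the closure of the $PGL_2$-orbit of $(M_i)$ in $(\mathbb P^1)^Q$. A divergent sequence of projectivities has a subsequence tending to a matrix of rank one. It sends all points but one to the same limit, and the remaining point can be sent anywhere. This gives (b).

(a) *Step 1: reduction to limits of moduli.* Put $\bar f=f$ if there is no class, and $\bar f=f_3$ if there is a class $S$. Let $\Sigma$ be the set of pairs consisting of a triple of roots and a modulus of $\Psi$ modulo $\bar f$, for all generators and all nonzero scalar factors. It is given by (4)–(7). We claim that the curvilinear primitive limits of $G\Psi$ are among the tensors (9) with
$$\Big((x_1,x_2,x_3),\ \prod_i\beta_i\bmod\bar f\Big)\in\overline\Sigma,\tag{11}$$
and that all these tensors lie in $\overline{G\Psi}$.

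The first assertion holds because $\prod\beta_i$ is the modulus over $K$.

For the second, consider the product map from $n$ copies of $\mathbb C[z]/(z^m)$ to one copy. Fix the orders of vanishing of the factors, with sum $s$. This locus has codimension $s$. If $s<m$, it maps with isomorphic fibres onto the set of elements of order $s$, which has dimension $m-s$. So every fibre of the product map has codimension $m$.

It follows that the map sending the roots and the $\beta_i$ to the pair in (11) has equidimensional fibres. It is a map between smooth varieties, so it is open. The preimage of $\overline\Sigma$ is therefore the closure of the preimage of $\Sigma$. A dense subset of the latter gives states of $G\Psi$. This proves the claim.

*Step 2: limits which are presentations.* We compute the limits of the lines $\mathbb C\beta$. Condition (11) says that $\prod\beta_i$ lies on such a line, and it may be zero. In this step we assume that no $\gamma_i$ is a multiple of an $f_k$.

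**The state $F(a)$.** If the roots stay distinct, the product is a unit or zero. This gives $\Psi$ itself or the varieties $Y_{\rm I}(i,j,k)$. If only $x_1$ and $x_2$ merge, (4) tends to the line of $f_3=(x-x_1)^2$. This gives $Y_{\rm II}(\{i,j\},\emptyset)$.

**The state $E(\theta)$.** Suppose that the two roots stay apart. If $u$ has a finite nonzero limit in (6), a nonzero product gives $\Psi$. If $u\to0$, the limit vanishes at $x_3$ and is proportional to $(x-x_3)^d$ modulo $(x-x_1)^2$. A nonzero product then gives the states $E_{S'}(0)$ with $S'\ne\emptyset$. If $u\to\infty$, the limit line is spanned by $(x-x_1)^2$. This case, and a zero product, give $Y_{\rm II}(\{i,j\},\emptyset)$.

Note that $E_S(0)$ degenerates to $E_{S\cup i}(0)$: apply $\operatorname{diag}(1,t)$ to the factor $i$ and its inverse to a factor in $S$. The same operation takes $F_S(\theta)$ to $F_{S\cup i}(\theta)$.

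**Merging all roots for $F(a)$ and $E(\theta)$.** A product which is not a unit gives a point of some $Y_{\rm III}(i)$. By Lemma 2 this variety is an orbit closure. To obtain all of it, we need a generator $x$ for which $\beta$ has degree exactly one. Replacing $x$ by $tx$ then gives the limit line $\mathbb Cx$.

For $E(\theta)$, a zero $u$ of $h$ is nonzero and satisfies $uh'(u)=-(d-1)(d+\theta u)$. So simple zeros give moduli of degree one, and multiple zeros give constant moduli. There is at most one multiple zero. It is double, and it exists exactly when $(-\theta/d)^d=-1$. Since $d\ge3$, there is a simple zero.

For $F(a)$, put $\lambda_k=1/f'(x_k)$. Up to affine changes, the generators correspond to the points of the projective line $\sum\lambda_k=0$ with all $\lambda_k\ne0$. The coefficient of $x^2$ in (4) is
$$\sum_k a_k^{-1}\lambda_k^{1-d}.$$
Clearing denominators shows that it has $2(d-1)$ zeros among these points, counted with multiplicity. A zero is multiple exactly when $a_k\lambda_k^d$ is independent of $k$, that is, when $\beta$ is constant. The existence of such a point is the condition in Table II.

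At such a point the second derivative is proportional to $\sum\mu_k^2/\lambda_k$, which does not vanish identically on $\sum\mu_k=0$. So the zero is double. There are at most two double zeros, because $a$ fixes the ratios $|\lambda_k/\lambda_l|$, and a triangle with given sides is determined up to rotation and reflection.

Hence there is a simple zero if $d\ge4$. For $d=3$, two double zeros $\lambda$ and $\bar\lambda$ force all angles of the triangle to be multiples of $\pi/3$. The triangle is then equilateral and $a_1=a_2=a_3$, which is the excluded case.

Now suppose that the limit line is spanned by a unit. For $E(\theta)$, formula (6) with $\delta\to0$ forces $d+\theta u\to0$ and $h(u)\to0$. For $F(a)$, the ratios of the $a_k\lambda_k^d$ must tend to $1$. In both cases the generator tends, up to an affine change, to a generator with constant modulus. So the condition of Table II holds.

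By (3) we then have $\beta\propto(1+\xi)^d$, where $\xi=\kappa(x-x_1)$ tends to $0$ in $A$. Reducing by the characteristic polynomial of $\xi$ gives
$$\beta\propto1+(d+o(1))\,\xi+\Big(\tbinom d2+o(1)\Big)\xi^2 .$$
The limit is a unit only if $\kappa$ is bounded, and it then has the form (7). So the limit state is $D$. Conversely, if $x$ has constant modulus, the generators $tx$ give $D$.

**The state $F_S(\theta)$.** We use (5).

- If the roots stay distinct, a nonzero product gives $F_{S'}(\theta)$ with $S'\supset S$. A zero product gives $Y_{\rm I}(i,j,S)$.
- If only $x_1$ and $x_3$ merge, the limit line is spanned by $x-x_1$. This gives $Y_{\rm II}(S\cup i,\emptyset)$. The case of $x_2$ and $x_3$ is the same.
- If only $x_1$ and $x_2$ merge and $\theta\ne1$, the limit line is spanned by $x-x_1$. This gives $Y_{\rm II}(i,S)$.
- If only $x_1$ and $x_2$ merge and $\theta=1$, the limit line is spanned by $(x-x_3)^d$. This gives $E_{S'}(0)$ with $S'\supset S$, or points of $Y_{\rm II}(\{i,j\},S)\subset Y_{\rm I}(i,j,S)$.
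- If all roots merge, the limit lies in $Y_{\rm III}(S)$.

Outside the excluded case $\theta=d=1$, there are distinct roots with $(x_1-x_3)^d=\theta(x_2-x_3)^d$. Scaling them to zero gives a unit modulus, and hence all of $Y_{\rm III}(S)$.

**The state $E_S(0)$.** The modulus is $(x-x_3)^d$ modulo $(x-x_1)^2$. If the two roots stay apart, we get $E_{S'}(0)$ with $S'\supset S$, or $Y_{\rm II}(\{i,j\},S)$. If they merge, the limit line is spanned by $x-x_1$, and we get $Y_{\rm III}(S\cup i)$.

**The state $D$.** The only new limit of the lines (7) is $\mathbb Cx^2$. This line, and a zero product, give $Y_{\rm III}(\{i,j\})$.

*Step 3: the other curvilinear limits.* Suppose that $\gamma_i\propto f_k$. Tangent states lie in every variety $Y_{\rm III}$. By Lemma 1(b) we may thus assume that the limit is $\mathrm{GHZ}_J$ and that $f_k$ has distinct roots. In particular $\Psi\neq D$. Three cases are immediate.

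- If $\Psi=F_S(\theta)$ with $\theta\ne1$, every $\mathrm{GHZ}_J$ lies in $Y_{\rm II}(a,S)$ for $a\in N$, by Theorem 2.
- If $N\not\subset J$, then $\mathrm{GHZ}_J$ is a restriction of $\Psi$. Indeed, a suitable contraction of any factor in $N$ leaves a GHZ state on all the others.
- If there is a class, $x_k=x_3$ and $i\in N$, then $\Psi$ has type I, and $J\subset N$ by Lemma 1(b). Contracting $S$ with $\langle0|$ shows that $\mathrm{GHZ}_J$ is a restriction of $\Psi$.

In any other case $N\subset J$ and $x_k$ is a root of $\bar f$. Moreover $\beta_a(x_k)\ne0$ for all $a\ne i$. For $a\in N$ this follows from $a\in J$. For $a\in S$, vanishing would make $\gamma_a^\perp$ the maximal ideal of a root of $f_k$, contrary to Lemma 1(b).

Hence $\prod\beta_a$ is a nonzero multiple of $\bar f/(x-x_k)$ modulo $\bar f$. Outside the first of the three cases, such a limit line occurs in Step 2 only when $f_k$ is a square. So no other case arises.

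*Step 4: non-curvilinear limits.* These are tangent or lie in some $Z_j(\tau)$ with $j\in N$. For the first three rows of Table II, Theorem 2 shows that $Z_j(\tau)$ lies in one of the listed varieties $Y_{\rm III}$.

For the last two rows, regard the two slices of $\Psi$ along the factor $j$ as polynomials in variables $z_i$, $i\neq j$. Let $b$ be a common zero. Substitute $b_i+tz_i$ for $z_i$ and divide by $t$. The limit has the form (8), with $M_i$ spanned by the pair of partial derivatives in $z_i$ at $b$. It suffices to obtain a general configuration in this way.

For $D$, the slices are the elementary symmetric polynomials $e_1$ and $e_2$. We obtain the configurations $(b_i)$ with $e_1(b)=e_2(b)=0$. Any $n-1\ge3$ distinct points can be put in this position. Send a root of the Hessian of their binary form to infinity; it is not one of the points, since these are simple roots. Then translate to make $e_1=0$. The vanishing of the Hessian at infinity gives $e_2=0$.

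For $E_S(0)$, the slices are $\sum_{i\in N\setminus j}z_i$ and $1+\prod_{i\ne j}z_i$. We obtain the configurations with $S$ at infinity and with points $u_i=1/b_i$, for $i\in N\setminus j$, satisfying $\sum1/u_i=0$. If $d\ge2$, any $d$ distinct points satisfy this once a critical point of $\prod(u-u_i)$ is translated to zero.

If $d=1$, merge $S$ into one party. Then $E_S(0)$ is a tripartite W state, whereas a non-tangent point of $Z_j(\tau)$ is a tripartite GHZ state. So only tangent limits occur. ∎

**Remark 2.** The restrictions in Theorem 3 are read off from the normal forms. For example, contracting one factor of $F(a)$ gives the states $\sum a'_kv_k^{\otimes(n-1)}$ with $\sum a_k'/a_k=0$. Theorems 2 and 3 thus describe every orbit closure in $\sigma_3$, also for three parties and for four qubits.

### B. The geometry of the nullcone

Let $\mathcal N$ be the nullcone of $n$ qubits under $SL_2^n$. For four qubits, $\mathcal N$ lies in $\sigma_3$ and has four components of dimension 11 [HLT, Theorem 1].

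**Corollary.** *For $n\ge6$ qubits, $\mathcal N\cap\sigma_3$ has $2n+1$ irreducible components, each of dimension $3n$. They are*

- *the variety $Y_{\rm III}(\emptyset)$;*
- *the $n$ orbit closures of the states $F_i(1)$;*
- *the $n$ varieties of states in $\sigma_3$ from which a given qubit splits off.*

*Proof.* These varieties are nilpotent by the Hilbert–Mumford criterion. This is clear when a qubit splits off. The state $D+|0\dots0\rangle$ involves only basis vectors with fewer than $n/2$ ones. For $F_i(1)$, give $|0\rangle,|1\rangle$ the weights $n-2,\,2-n$ on the factor $i$ and $-1,\,1$ elsewhere. All its terms then have positive weight.

By Theorems 2 and 3, these varieties contain the tangent states and the states of types III and IV. They also contain the states of type I with three classes, those of type II with $|S_1|\ge2$, and all $F_S(1)$ and $E_S(0)$.

Every other full state in $\sigma_3$ either degenerates to $\mathrm{GHZ}_{[n]}$, and so is not nilpotent, or is equivalent to $F(a)$ or $E(\theta)$. The latter two are symmetric states. Their binary forms are $\sum a_k\lambda_k^n$ on $\sum\lambda_k=0$, and $\theta+nz+z^n$. Differentiating twice, as in Step 2, shows that the roots have multiplicity at most two. So the forms are stable under the diagonal $SL_2$.

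By the Kempf–Ness theorem [KN], each is equivalent to a symmetric state whose one-qubit marginals are maximally mixed. Such a state has a closed $SL_2^n$-orbit and is not nilpotent.

Finally, Theorem 1 allows us to count parameters of presentations. A label $g$ contributes 3, a root label contributes 2, and $\omega$ contributes 2 projectively. We subtract $\dim\operatorname{Aut}A$, which is $0$ in type I and $2$ in type III, and we subtract one for the condition $\theta=1$. The three dimensions are
$$3n+2-2,\qquad 3(n-1)+2+2-1,\qquad 1+3(n-1)+2 .$$
The varieties are irreducible and distinct, and they all have dimension $3n$. ∎

### C. The four qubit atlas revisited

For $n=4$, the four components of $\mathcal N$ are the varieties $Y_{\rm III}(i)$. The condition for $E(\theta)$ to degenerate to $D$ becomes $\theta^3=27$, in agreement with the invariant $D_{xy}-B^3/27$ found in [HLT].

**Remark 3.** Theorem 2 places $Z_j(X)$ in $Y_{\rm III}(i)$ for $j\ne i$. The graph of the nullcone in [HLT], which is computed from vanishing covariants, also has the edges with $j=i$. These are not inclusions.

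Indeed, consider the condition that some nonzero covector on the factor $i$ contracts the state to a separable vector or to zero. This condition is closed and $G$-stable. For $i=4$ it holds on $\mathrm{Osc}_{124}(X)=Y_{\rm III}(4)$. It fails for the representative $|1000\rangle+|0100\rangle+|0101\rangle+|0011\rangle$ of $Z_4(X)$. The same test with $i=2$ shows that the variety numbered 65507 in [HLT] is not contained in the one numbered 65273.

## V. Conclusion

States of border rank three are described by cubic algebras with labelled factors, or by configurations of points on a line. Their degenerations come from merging roots, lowering labels and taking limits of one modulus. This gives the orbits and their closures in every format.

We identify orbits by flattenings, and we do not give generators for the algebra of covariants. We also do not treat the nilpotent states outside $\sigma_3$, or the higher secant varieties. For the latter, Lemma 3 would need a replacement, since its proof uses that the algebra has dimension three.
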